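\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,braket,dsfont}
\usepackage[parfill]{parskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\centerline{\LARGE\bf Optimal Mixing and Entanglement Rates}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We determine the maximal mixing rate of a binary quantum ensemble exactly, for every value of the probabilities. We then show that the maximal ancilla assisted entanglement rate of a unit norm interaction with a $d$-level system is $2\log d+\kappa+\Theta(1/\log d)$, where $\kappa=0.1792\ldots$ is explicit. This rate exceeds the conjectured value $2\log d$ for every $d\geq2$, and no finite dimensional system attains it.
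\end{abstract}

\tableofcontents

\section{Introduction}
An interaction of bounded strength needs time to entangle two systems. This limits how quickly entanglement can be produced in the laboratory, and it also has consequences for states that do not evolve at all. Ground states in one gapped phase are connected by a quasi-local evolution, so a bound on the entanglement rate shows that either all of them obey an area law or none does \cite{Karel,MAVV}.

The bound behind this argument is called small incremental entangling. It was proposed by Kitaev, and Bravyi reduced it to a statement about ensembles, small incremental mixing \cite{Bravyi}. Both are now theorems. Mari\"en, Audenaert, Van Acoleyen and Verstraete conjectured optimal constants for the two inequalities \cite{MAVV}. Stottmeister recently proved the conjecture for mixing and left the one for entangling open \cite{Stott}.

In the first part of this paper we find the maximal mixing rate itself. Even with the optimal constant, the known bound is not tight for any nontrivial pair of probabilities. We prove that the true maximum, over Hilbert spaces of all dimensions, is reached by two pure states of a qubit.

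In the second part we study the entanglement rate, where the optimum is approached only as the dimensions on one side of the interaction and of the ancillas grow without bound. We disprove the conjectured bound and determine the maximal rate up to an error that vanishes for large $d$. We do not obtain its exact value at fixed $d$. We also show that the instantaneous rate is always controlled by the total change of entanglement along the evolution, with no reference to any dimension.

Logarithms are natural, and Hilbert spaces are finite dimensional except in Theorem \ref{thm:comm}. Logarithms and inverses of positive operators are taken on the support and extended by zero. For the paths of states considered below, an eigenvalue that vanishes at $t=0$ is $O(t^2)$. The entropy therefore has derivative $-\Tr(\dot\rho\log\rho)$ even when $\rho$ is singular.

\section{Maximal Mixing and Entanglement Rates}
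\subsection{Optimal Incremental Mixing}
Consider an ensemble $\mathcal E=\{(1-p,\rho_1),(p,\rho_2)\}$ whose second state evolves under a Hamiltonian $H$. The expected state is $\rho(t)=(1-p)\rho_1+pe^{-iHt}\rho_2e^{iHt}$, and the mixing rate is
\begin{equation}\label{mixrate}
\Lambda(\mathcal E,H)=\left.\frac{dS(\rho(t))}{dt}\right|_{t=0}=ip\Tr\left(H[\rho_2,\log\rho(0)]\right).
\end{equation}
The entropy of a mixture exceeds the average entropy of its members by an amount between zero and the Shannon entropy of the weights. Hence $S(\rho(t))$ varies by at most the binary entropy $\mathsf h(p)$, a property known as small total mixing.

Bravyi conjectured the incremental version $|\Lambda|\leq c\|H\|\mathsf h(p)$, abbreviated SIM \cite{Bravyi}. Lieb and Vershynina proved a bound of order $\sqrt{p(1-p)}$ \cite{LiebVer}. The conjecture was then proven with $c=9$ in \cite{Karel}, with $c=2$ in \cite{Koenraad}, and with $c=11$ for separable Hilbert spaces in \cite{MAVV}. Stottmeister obtained $c=1$, and used pure qubit states with $p\to0$ to show that no smaller constant works for all $p$ \cite{Stott}. Our first result is the optimal bound for each $p$.

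\begin{theorem}[Optimal SIM]\label{thm:SIM}
For every $p\in[0,1]$, the maximum of $|\Lambda(\mathcal E,H)|$ over all dimensions, all states $\rho_1,\rho_2$ and all $\|H\|\leq1$ equals
\begin{equation}\label{Lstar}
\Lambda^*(p):=\max_{|1-2p|\leq w\leq1}\sqrt{(1-w^2)\left(w^2-(1-2p)^2\right)}\;\frac{\artanh w}{w}.
\end{equation}
It is attained by two pure states of a qubit. Moreover, $\Lambda^*(p)<\mathsf h(p)$ for $0<p<1$.
\end{theorem}

The expression in \eqref{Lstar} is extended continuously to $w=0,1$, and $\Lambda^*$ is continuous. For example, $\Lambda^*(1/2)=\max_y y/\cosh y=0.6627\ldots$, whereas $\mathsf h(1/2)=0.6931\ldots$. For $p\to0$, the substitution $w=1-2p\xi$ gives $\Lambda^*(p)=p\log(2/p)+o(p)$, whereas $\mathsf h(p)=p\log(e/p)+o(p)$. The proof is given in section \ref{sec:comm}.

\subsection{Optimal Incremental Entangling}
Alice holds systems $a,A$ and Bob holds $B,b$. They share a pure state $\psi$, which evolves under an interaction $H$ acting on $AB$. The entanglement rate is
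\begin{equation}\label{entrate}
\Gamma(H,\psi)=\left.\frac{dS(\rho_{aA}(t))}{dt}\right|_{t=0}=i\Tr\left(H[\rho_{aAB},\log\rho_{aA}\otimes\mathds 1_B]\right).
\end{equation}
Let $\Gamma^*(d)$ be its supremum over all $\psi$, all $\|H\|\leq1$ and all dimensions with $\min\{\dim A,\dim B\}\leq d$. We may take $\dim B=d$ and absorb $a$ into $A$. Then
\begin{equation}\label{F}
\Gamma^*(d)=\sup_{A,\,\rho_{AB}}F(\rho_{AB}),\qquad F(\rho_{AB}):=\left\|[\rho_{AB},\log\rho_A\otimes\mathds 1_B]\right\|_1 .
\end{equation}

The total change of entanglement is at most $2\log d$, and the rate is finite \cite{Bennett}. Small incremental entangling (SIE) is the statement $\Gamma^*(d)\leq c\log d$. Bravyi solved the problem without ancillas exactly, finding a maximal rate asymptotic to $\log d$ \cite{Bravyi}. With ancillas, SIE was first proven in \cite{Karel}, and $c=2$ was conjectured to be optimal in \cite{Karel,MAVV}. The best previous bound is $\Gamma^*(d)\leq d^2\mathsf h(d^{-2})=2\log d+1-o(1)$ \cite{Stott}.

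The correct additive constant is neither $0$ nor $1$. Define
\begin{equation}\label{kappa}
\kappa:=\max_{0\leq x\leq1}\left[-x\log x-(1-x)\log(1+x)\right]=0.1792\ldots.
\end{equation}
The function in brackets is concave, with maximum at $x_*\approx0.255$.

\begin{theorem}[Optimal SIE]\label{thm:SIE}
For every $d\geq2$,
\begin{equation}
2\log d+\kappa+\frac1{10\log d}\;\leq\;\Gamma^*(d)\;\leq\;2\log d+\kappa+\frac{13}{\log d}.
\end{equation}
\end{theorem}

In particular, the conjectured bound fails in every dimension. For $d=2$ its failure can already be extracted from the ancilla assisted two-qubit rates of D\"ur et al.\ \cite{Dur}. Our lower bound uses $\dim A\gg\dim B$. If the two interacting systems have the same size, the constant $\kappa$ disappears.

\begin{theorem}\label{thm:equal}
For $\dim A=\dim B=d$ and arbitrary ancillas, the supremum of $\Gamma(H,\psi)$ over $\|H\|\leq1$ is $2\log d+O(\log\log d/\log d)$ as $d\to\infty$.
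\end{theorem}

Without ancillas the optimal state has two distinct Schmidt coefficients, and Bravyi asked whether this remains true with ancillas \cite{Bravyi}. For the problem \eqref{F} there is no optimal state.

\begin{theorem}\label{thm:noopt}
For every $d\geq2$, the supremum $\Gamma^*(d)$ is not attained by any finite dimensional system $aABb$.
\end{theorem}

Finally, the term $2\log d$ can be replaced by the change of entanglement that actually occurs. In this sense, small total entangling implies small incremental entangling.

\begin{theorem}\label{thm:total}
For any $H$ and $\psi$, let $\Delta S=\sup_{t\in\mathbb R}S(\rho_{aA}(t))-\inf_{t\in\mathbb R}S(\rho_{aA}(t))$. Then
\begin{equation}
|\Gamma(H,\psi)|\leq\|H\|\,(\Delta S+3).
\end{equation}
\end{theorem}

Since $\Delta S\leq2\log d$, Theorem \ref{thm:SIE} shows that the coefficient of $\Delta S$ is optimal and that some additive constant is needed. Theorems \ref{thm:SIE}--\ref{thm:noopt} are proven in section \ref{sec:SIE}, and Theorem \ref{thm:total} in section \ref{sec:total}.

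\subsection{SIE and Larger Ensembles}
If each member of an ensemble $\{(p_i,\rho_i)\}$ evolves under its own Hamiltonian with $\|H_i\|\leq1$, the mixing rate is a sum of terms of the form \eqref{mixrate}. By Theorem \ref{thm:SIM} it is at most $\sum_i\Lambda^*(p_i)$. For such ensembles, Bravyi's reduction of entangling to mixing becomes an equivalence.

\begin{proposition}\label{prop:equiv}
$\Gamma^*(d)$ equals the supremum of the mixing rate over ensembles of $d^2$ equiprobable states. Consequently,
\begin{equation}\label{smalld}
\Gamma^*(d)\leq d^2\Lambda^*(d^{-2})<d^2\mathsf h(d^{-2}).
\end{equation}
\end{proposition}
\begin{proof}
Given $\rho_{AB}$ and $H$, conjugate both by each of the $d^2$ Weyl unitaries on $B$. The resulting ensemble has expected state $\rho_A(t)\otimes\mathds 1/d$.

Conversely, let $\rho_i,H_i$ act on a system $C$, and let $\Phi_i$ be the projectors onto a maximally entangled basis of $B'B$. Put $A=CB'$, $\rho_{AB}=d^{-2}\sum_i\rho_i\otimes\Phi_i$ and $H=\sum_iH_i\otimes\Phi_i$. Then $\rho_A(t)=\rho(t)\otimes\mathds 1/d$.
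\end{proof}

The bound \eqref{smalld} improves on \cite{Stott} for every $d$, and for moderate $d$ it is better than the upper bound of Theorem \ref{thm:SIE}. Together with \eqref{onerung} below at $\epsilon=7/10$, it gives
\[
2.023<\Gamma^*(2)\leq4\Lambda^*(1/4)\approx2.152.
\]
For $d\geq3$ we have $\Gamma^*(d)/\log d\leq2+1/\log3<2.023/\log2$. The best constant in SIE is therefore $c=\Gamma^*(2)/\log2$, and it lies between $2.91$ and $3.11$.

\section{The Sharp Trace Norm Inequality}\label{sec:comm}
By \eqref{mixrate}, Theorem \ref{thm:SIM} is a statement about the commutator of $A=p\rho_2$ with the logarithm of $B=\rho(0)$. We prove it in the generality of \cite[Theorem 4]{MAVV}. If $b_j$ are the nonzero eigenvalues of $B$, then $[A,\log B]$ denotes the operator with matrix elements $A_{jk}(\log b_k-\log b_j)$ in the eigenbasis.

\begin{theorem}\label{thm:comm}
Let $0\leq A\leq B$ be trace class operators on a separable Hilbert space, with $\Tr A=p$ and $\Tr B=1$. Then
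\begin{equation}
\|[A,\log B]\|_1\leq\Lambda^*(p).
\end{equation}
For every $p$, equality holds for some $2\times2$ matrices with $A$ and $B-A$ of rank at most one.
\end{theorem}

We start, as in \cite{Stott}, from the layer cake representation of the commutator. There the layers are estimated independently. We use the fact that they are tied together by one scalar function and its derivative, and we solve the resulting variational problem. Throughout this section, $q=1-p$.

\subsection{Two Lemmas}
\begin{lemma}\label{lem:reduce}
Let $A,B$ be matrices as in Theorem \ref{thm:comm}, with $B>0$. Let $P_t$ project onto the positive spectral subspace of $A-tB$, and put $g(t)=\|A-tB\|_1$ and $X(t)=\|[P_t,B]\|_1$. Then $\|[A,\log B]\|_1\leq\int_0^1X\,dt$. Moreover, $g(0)=p$, $g(1)=q$, and almost everywhere
\begin{equation}\label{constraints}
(g-tg')^2+t^2X^2\leq p^2,\qquad\left(g+(1-t)g'\right)^2+(1-t)^2X^2\leq q^2.
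\end{equation}
\end{lemma}
\begin{proof}
The operator layer cake theorem of Cheng and Liu \cite[Theorem B.1]{ChengLiu} states that, for $A\geq0$ and $B>0$,
\[
\left.\frac{d}{ds}\log(B+sA)\right|_{s=0}=\int_0^\infty P_t\,dt.
\]
Here $P_t=0$ for $t\geq1$. For $b_j\neq b_k$, the left side has matrix elements $A_{jk}(\log b_j-\log b_k)/(b_j-b_k)$. Taking the commutator with $B$ gives $[A,\log B]=\int_0^1[P_t,B]\,dt$, which proves the first claim.

For $T\geq0$ and a projector $P$, H\"older's inequality gives $\|[P,T]\|_1\leq2\sqrt{\Tr(PT)\Tr((\mathds 1-P)T)}$, as in \cite{Bravyi}. Equivalently,
\begin{equation}\label{bloch}
\left(\Tr (2P-\mathds 1)T\right)^2+\|[P,T]\|_1^2\leq(\Tr T)^2.
\end{equation}
Put $G_t=2P_t-\mathds 1$. We have $g(s)\geq\Tr G_t(A-sB)$, with equality at $s=t$. Wherever the convex function $g$ is differentiable, it follows that $g'=-\Tr G_tB$, and so
\[
\Tr G_tA=g-tg',\qquad\Tr G_t(B-A)=-g-(1-t)g'.
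\]
Since $P_t$ commutes with $A-tB$, we also have $[P_t,A]=t[P_t,B]$ and $[P_t,B-A]=(1-t)[P_t,B]$. Now apply \eqref{bloch} to $T=A$ and to $T=B-A$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $0<p<1$. Let $g$ be Lipschitz on $[0,1]$ with $g(0)=p$ and $g(1)=q$, and let $X\geq0$ be measurable. If \eqref{constraints} holds almost everywhere, then $\int_0^1X\,dt\leq\Lambda^*(p)$ and $\int_0^1X\,dt<\mathsf h(p)$.
\end{lemma}
\begin{proof}
We compare $(g,X)$ with a pair that saturates both constraints. For $c\in[0,1)$ put $\sigma=\sqrt{1-c^2}$ and
\begin{gather*}
r(t)=\sqrt{(1-t)^2p^2+t^2q^2-2cpq\,t(1-t)},\qquad X_*=\sigma pq/r,\\
x(t)=(1-t)p-ctq,\qquad y(t)=tq-c(1-t)p.
\end{gather*}
Then $r>0$ on $[0,1]$, and direct calculation gives
\begin{gather}
r^2=x^2+\sigma^2q^2t^2=y^2+\sigma^2p^2(1-t)^2,\label{id1}\\
r-tr'=px/r,\qquad r+(1-t)r'=qy/r,\qquad r''=\sigma^2p^2q^2/r^3,\label{id2}\\
rr'=q(q+cp)t-p(p+cq)(1-t),\qquad(q+cp)x+(p+cq)y=\sigma^2pq.\label{id3}
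\end{gather}
We weight the two constraints using the nonnegative functions
\[
U(t)=(q+cp)\int_0^t\frac{s\,ds}{r(s)},\qquad V(t)=(p+cq)\int_t^1\frac{(1-s)\,ds}{r(s)}.
\]
For $c=0$ we have $r(s)>(1-s)p$ when $s>0$, so $V(0)<1$. As $c\to1$, $r(s)$ decreases to $|p-s|$, so $V(0)\to\infty$. We fix $c$ such that $V(0)=1$. Then
\begin{equation}\label{UV}
qU+pV=r,
\end{equation}
because both sides equal $p$ at $t=0$ and have the same derivative by \eqref{id3}.

The Cauchy--Schwarz inequality, \eqref{constraints} and \eqref{id1} imply
\[
x(g-tg')+\sigma qt^2X\leq pr,\qquad y\left(g+(1-t)g'\right)+\sigma p(1-t)^2X\leq qr.
\]
By \eqref{id1} and \eqref{id2}, both are equalities when $(g,X)$ is replaced by $(r,X_*)$. Subtract these equalities and write $f=g-r$. Multiply the first resulting inequality by $U/(t^2r)$ and the second by $V/((1-t)^2r)$, and add them. Using \eqref{UV}, we obtain
\begin{equation}\label{calib}
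\sigma(X-X_*)\leq\frac{Ux}{r}\left(\frac ft\right)'-\frac{Vy}{r}\left(\frac f{1-t}\right)'.
\end{equation}
By \eqref{id2}, $(x/r)'=-tr''/p$ and $(y/r)'=(1-t)r''/q$. Hence
\[
\frac1t\left(\frac{Ux}r\right)'-\frac1{1-t}\left(\frac{Vy}r\right)'=\frac{(q+cp)x+(p+cq)y}{r^2}-r''\,\frac{qU+pV}{pq}=0.
\]
The right side of \eqref{calib} is therefore the derivative of
\[
f\cdot\left(\frac{Ux}{tr}-\frac{Vy}{(1-t)r}\right).
\]
The second factor is smooth on $[0,1]$, and $f(0)=f(1)=0$. Integrating \eqref{calib} gives $\int X\leq\int X_*$.

It remains to evaluate this integral. Let $w^2=p^2+q^2+2cpq$, which is the leading coefficient of the polynomial $r^2$. An antiderivative of $1/r$ is $w^{-1}\log(wr+rr')$, so
\[
\int_0^1\frac{dt}r=\frac1w\log\frac{(w+q)^2-p^2}{q^2-(w-p)^2}=\frac{2\artanh w}w.
\]
Also,
\begin{equation}\label{sigmaw}
(1-w^2)\left(w^2-(1-2p)^2\right)=4\sigma^2p^2q^2.
\end{equation}
Thus $\int X_*$ is one of the values in \eqref{Lstar}. Finally, \eqref{id1} shows that $X_*<\min\{p/t,q/(1-t)\}$ except at the zeros of $x$ and $y$. This minimum integrates to $\mathsf h(p)$.
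\end{proof}

\subsection{Proof of Theorems \ref{thm:comm} and \ref{thm:SIM}}
\begin{proof}
For $p\in\{0,1\}$ the commutator vanishes. For $0<p<1$ and finite dimensions, restrict to the support of $B$ and apply Lemmas \ref{lem:reduce} and \ref{lem:scalar}.

In infinite dimensions, let $A_n,B_n$ be the compressions to the first $n$ eigenvectors of $B$. The compression of $[A,\log B]$ is $[A_n,\log B_n]$. Its trace norm is at most $\Tr B_n\cdot\Lambda^*(\Tr A_n/\Tr B_n)$, which tends to $\Lambda^*(p)$. The full matrix therefore defines a bounded operator, and the inequality follows from weak lower semicontinuity of the trace norm.

For equality, take pure qubit states with $\Tr\rho_1\rho_2=(1+c)/2$, where $c\in(-1,1)$. Put $A=p\rho_2$ and $B=q\rho_1+p\rho_2$. With $\sigma$ and $w$ as above, $B$ has eigenvalues $(1\pm w)/2$ and $\|[A,B]\|_1=\sigma pq$. Up to a multiple of the identity, $\log B$ equals $2B\artanh(w)/w$. By \eqref{sigmaw}, $\|[A,\log B]\|_1$ is the expression maximised in \eqref{Lstar}. As $c$ varies, $w$ covers the interval $(|1-2p|,1)$, at whose ends the expression vanishes. Hence $\Lambda^*(p)$ is attained. Applying the two lemmas to an optimal pair gives $\Lambda^*(p)<\mathsf h(p)$.

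Theorem \ref{thm:SIM} follows because the maximum of \eqref{mixrate} over $\|H\|\leq1$ is $\|[A,\log B]\|_1$.
\end{proof}

\section{The Maximal Entanglement Rate}\label{sec:SIE}
In this section $\dim B=d$, $L=\log d$ and $\|H\|\leq1$. Except in subsection \ref{sec:equal}, we absorb $a$ into $A$.

\subsection{Technical Preliminaries}
For positive operators of any trace, write $S(X)=-\Tr X\log X$ and $D(X\|R)=\Tr X(\log X-\log R)$. For $0\leq X\leq R$, Frenkel's formula \cite[Theorem 6]{Frenkel} reads, after a change of variable,
\begin{equation}\label{frenkel}
D(X\|R)=\Tr(X-R)+\int_0^1\Tr(tR-X)_+\,\frac{dt}t.
\end{equation}
It reduces relative entropies to classical ones, a point of view developed in \cite{HT,LHC}. This is how $\kappa$ enters the upper bound.

\begin{lemma}\label{lem:asym}
Let $\rho$ be a state, and let $X,Y\geq0$ satisfy $X+Y\leq\rho$. Put $\eta=1-\Tr(X+Y)$ and $m=(1-\|2X-\rho\|_1)/2$. Then
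\[
D(X\|\rho)-D(Y\|\rho)\leq\eta+\min\left\{\kappa\Tr X,\ (1-\log2)\|2X-\rho\|_1,\ m\log\frac1m\right\}.
\]
\end{lemma}
\begin{proof}
By \eqref{frenkel}, $D(Y\|\rho)-\Tr Y$ is nonincreasing in $Y$. Hence $D(Y\|\rho)\geq D(\rho-X\|\rho)-\eta$.

The function $t\mapsto\Tr(t\rho-X)_+$ is convex, vanishes for $t\leq0$, and equals $t-\Tr X$ for $t\geq1$. It is therefore $\int(t-u)_+d\mu(u)$ for a probability measure $\mu$ on $[0,1]$ with mean $\Tr X$. Subtracting $t-\Tr X$ gives $\Tr(X-t\rho)_+=\int(u-t)_+d\mu$. These identities and \eqref{frenkel} yield
\[
\|2X-\rho\|_1=\int|2u-1|\,d\mu,\qquad D(X\|\rho)-D(\rho-X\|\rho)=\int f\,d\mu,
\]
where $f(u)=u\log u-(1-u)\log(1-u)$.

The function $f$ is odd about $1/2$. On $[1/2,1]$ it is concave and vanishes at both ends, so $f\leq0$ on $[0,1/2]$. For $u\geq1/2$ we have three estimates. Substituting $u=1/(1+x)$ in \eqref{kappa} gives $f(u)\leq\kappa u$. The tangent at $1/2$ gives $f(u)\leq(1-\log2)|2u-1|$. Dropping the first term gives $f(u)\leq-v\log v$, where $v=\min\{u,1-u\}$. All three also hold for $u\leq1/2$. Integrate them, using Jensen's inequality and $\int v\,d\mu=m$ for the last.
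\end{proof}

For a pure state $\psi$ on $ABb$, define
\[
Z=\log\rho_b-\log\rho_A.
\]
The two terms commute. The next lemma is a known bound on conditional R\'enyi entropies, used in \cite{DF,Tan} to estimate the conditional entropy variance.

\begin{lemma}\label{lem:moment}
$\langle\psi,e^{\pm Z}\psi\rangle\leq d$.
\end{lemma}
\begin{proof}
Expand $\psi$ in a basis of $B$, and regard the $d$ components as matrices $M_i$. Then $\rho_A=\sum_iM_iM_i^\dagger$, so $M_i^\dagger\rho_A^{-1}M_i\leq\mathds 1$. Thus $\langle\psi,e^Z\psi\rangle=\sum_i\Tr(M_i^\dagger\rho_A^{-1}M_i\rho_b^T)\leq d$. Exchanging $A$ and $b$ gives the other sign.
\end{proof}

We also need the triangle wave $\tau$, the function of period $4$ with $\tau(y)=1-|y|$ for $|y|\leq2$. Its Fourier series is
\begin{equation}\label{triangle}
\tau(y)=\sum_{k\in\mathbb Z}c_ke^{i(2k+1)\pi y/2},\qquad c_k=\frac4{\pi^2(2k+1)^2},\qquad\sum_kc_k=1.
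\end{equation}
The use of this series is borrowed from the Riesz--Boas proof of Bernstein's inequality \cite{Boas}.

\subsection{Proof of the Upper Bound in Theorem \ref{thm:SIE}}\label{sec:upper}
When the rate is close to $2L$, the state consists of two parts, with $Z$ near $L$ and near $-L$. We separate them with a filter that does not increase the marginals on $A$ and $b$. We then apply the Araki--Lieb inequality to each part.

\begin{proof}
Put $\phi=-iH\psi$. Since $\rho_b$ is constant in time,
\begin{equation}\label{bconst}
\Tr_{AB}\left(\ket\phi\bra\psi+\ket\psi\bra\phi\right)=0.
\end{equation}
It follows that $\mathrm{Re}\langle\phi,\psi\rangle=0$ and $\Gamma:=\Gamma(H,\psi)=2\,\mathrm{Re}\langle\phi,Z\psi\rangle$.

Let $s(z)=\tau(z/L-1)$. This function equals $z/L$ on $[-L,L]$. It satisfies $|s|\leq1$ and $|z-Ls(z)|\leq2(|z|-L)_+$. Define
\[
\chi=s(Z)\psi,\qquad\xi=Z\psi-L\chi,\qquad\eta=\tfrac12(1-\|\chi\|^2),\qquad\delta=\|\phi-\chi\|.
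\]
By Lemma \ref{lem:moment}, $W=|Z|-L$ satisfies $\langle\psi,e^W\psi\rangle\leq2$. Since $W_+\leq e^{W-1}$ and $W_+^2\leq4e^{W-2}$, we get
\[
\langle\chi,\xi\rangle\leq4/e,\qquad\|\xi\|\leq\sqrt{32}/e<2.1.
\]
Now insert $Z\psi=L\chi+\xi$ in the rate, and use $2\,\mathrm{Re}\langle\phi,\chi\rangle\leq2-2\eta-\delta^2$. This gives
\begin{equation}\label{master}
\Gamma\leq2L+J-L\delta^2+4.2\,\delta,\qquad J:=2\langle\chi,\xi\rangle-2L\eta\leq\frac8e-2L\eta.
\end{equation}

We need a second estimate of $J$. Put $\psi_\pm=(\psi\pm\chi)/2$, and let $\rho_C^\pm$ be the marginal of $\psi_\pm$ on $C\in\{A,b\}$. By \eqref{triangle}, $\chi=\sum_kc_k\psi_k$, where each $\psi_k$ equals $e^{i\alpha_kZ}\psi$ up to a phase, with $\alpha_k$ real. These vectors have the same marginals on $A$ and on $b$ as $\psi$. By the Cauchy--Schwarz inequality, $\ket\chi\bra\chi\leq\sum_kc_k\ket{\psi_k}\bra{\psi_k}$. The marginal of $\chi$ on $C$ is thus at most $\rho_C$, and so
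\[
\rho_C^++\rho_C^-\leq\rho_C,\qquad\Tr(\rho_C^++\rho_C^-)=1-\eta.
\]
By the definition of $Z$,
\[
\langle\psi_\pm,Z\psi_\pm\rangle=S(\rho_A^\pm)-S(\rho_b^\pm)+D(\rho_A^\pm\|\rho_A)-D(\rho_b^\pm\|\rho_b).
\]
The Araki--Lieb inequality gives $|S(\rho_A^\pm)-S(\rho_b^\pm)|\leq L\|\psi_\pm\|^2$. Write $\Delta_C=D(\rho_C^+\|\rho_C)-D(\rho_C^-\|\rho_C)$, and subtract the two identities to obtain
\[
L(1-2\eta)+\langle\chi,\xi\rangle=\langle\chi,Z\psi\rangle\leq L(1-\eta)+\Delta_A-\Delta_b.
\]
In other words,
\begin{equation}\label{JDelta}
J\leq2\Delta_A-2\Delta_b.
\end{equation}

We bound both terms with Lemma \ref{lem:asym}. Since $\mathrm{Re}\langle\psi,\phi\rangle=0$, we have $\Tr\rho_A^+=(1-\eta+\langle\psi,\chi\rangle)/2\leq(1+\delta)/2$. Therefore
\begin{equation}\label{DeltaA}
2\Delta_A\leq2\eta+\kappa(1+\delta).
\end{equation}
On $b$, the two marginals are close to each other. Indeed, $\rho_b^+-\rho_b^-=\frac12\Tr_{AB}(\ket\chi\bra\psi+\ket\psi\bra\chi)$, and by \eqref{bconst} we may replace $\chi$ here by $\chi-\phi$. Hence $\|\rho_b^+-\rho_b^-\|_1\leq\delta$ and $\|2\rho_b^--\rho_b\|_1\leq\delta+\eta$. This gives
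\begin{equation}\label{Deltab}
-2\Delta_b\leq2\eta+2(1-\log2)(\delta+\eta).
\end{equation}

Together, \eqref{JDelta}--\eqref{Deltab} imply $J\leq\kappa+0.8\,\delta+4.62\,\eta$. If $J\geq\kappa$, then $\eta\leq1.4/L$ by \eqref{master}. In either case, $J\leq\kappa+0.8\,\delta+6.5/L$. We conclude that
\[
\Gamma\leq2L+\kappa+\frac{6.5}L+5\delta-L\delta^2\leq2L+\kappa+\frac{12.75}L.\qedhere
\]
\end{proof}

\subsection{Proof of the Lower Bound in Theorem \ref{thm:SIE}}
We construct a ladder of subspaces whose dimensions grow by about $d^2$ at each step, and an interaction that moves weight up all the steps at once. Define the increasing sequence
\[
D_0=1,\qquad D_1=d,\qquad D_{j+1}=dD_j-D_{j-1},
\]
and let $V_j=\mathbb C^{D_j}$. Vectors as in the next lemma are familiar from the representation theory of $SU(2)$ and of the free orthogonal quantum groups; see \cite{BC}. We give a direct construction.

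\begin{lemma}\label{lem:ladder}
There are unit vectors $\Omega_j\in V_j\otimes B\otimes V_{j+1}$, $j\geq0$, with two properties. The marginals of $\Omega_j$ on $V_j$ and on $V_{j+1}$ are maximally mixed. For $j\geq1$, the marginals of $\Omega_{j-1}$ and $\Omega_j$ on $V_j\otimes B$ have orthogonal supports.
\end{lemma}
\begin{proof}
Let $\Omega_0$ be maximally entangled between $B$ and $V_1$. Suppose that $\Omega_{j-1}$ is given. Its marginal on $V_j\otimes B$ is $Q/D_{j-1}$, where $Q$ is a projector of rank $D_{j-1}$ and $\Tr_BQ$ is a multiple of the identity. Then $\mathds 1-Q$ has rank $D_{j+1}$, and its partial trace is also a multiple of the identity. Choose $\Omega_j$ maximally entangled between the range of $\mathds 1-Q$ and $V_{j+1}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
For $N\geq1$ take
\[
A=\bigoplus_{k=0}^NV_{2k},\qquad b=\bigoplus_{k=0}^{N-1}V_{2k+1}.
\]
The vectors $\Omega_0,\ldots,\Omega_{2N-1}$ lie in $ABb$. Their supports on $AB$ are mutually orthogonal, and so are their supports on $Bb$. Since $\Omega_{2k}$ and $\Omega_{2k+1}$ have the same marginal on $b$, there is a partial isometry $T_k$ between their supports on $AB$ with $T_k\Omega_{2k}=\Omega_{2k+1}$. The interaction $H=i\sum_k(T_k-T_k^\dagger)$ has norm one. For positive weights $w_0,\ldots,w_{N-1}$ of sum one, it generates the path
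\[
\psi(t)=\sum_{k=0}^{N-1}\sqrt{w_k}\left(\cos t\;\Omega_{2k}+\sin t\;\Omega_{2k+1}\right).
\]
The state $\rho_A(t)$ is the direct sum of the scalars $m_k/D_{2k}$ on $V_{2k}$, where $m_k=w_k\cos^2t+w_{k-1}\sin^2t$ and $w_{-1}=w_N=0$. Differentiating its entropy gives
\begin{equation}\label{ladderrate}
\Gamma(H,\psi(t))=\sin2t\sum_{k=0}^{N-1}w_k\left(\log\frac{D_{2k+2}}{D_{2k}}+\log\frac{m_k}{m_{k+1}}\right).
\end{equation}
We take $0<t<\pi/4$ and write $\epsilon=\cos2t$.

For $N=1$, equation \eqref{ladderrate} yields
\begin{equation}\label{onerung}
\Gamma^*(d)\geq\sqrt{1-\epsilon^2}\,\log\frac{(d^2-1)(1+\epsilon)}{1-\epsilon}.
\end{equation}
This is Bravyi's rate without ancillas, with $d$ replaced by $d^2$. At $\epsilon=\tanh(1/2)$ it equals $(\log(d^2-1)+1)/\cosh(1/2)$. That number exceeds $2L$ by more than $0.47$ for $d=2$, and by more than $0.28$ for $3\leq d\leq9$. This proves the bound for $d\leq9$.

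For $d\geq10$, take $w_k$ proportional to $x_*^k$ and let $N\to\infty$. The recursion gives $D_{j+2}=(d^2-2)D_j-D_{j-2}$ for $j\geq2$, so every ratio $D_{2k+2}/D_{2k}$ is at least $d^2-3$. Furthermore, $m_1/m_0=x_*+\tan^2t$, and $m_{k+1}/m_k=x_*$ for $1\leq k\leq N-2$. The last ratio does not depend on $N$, and its weight tends to zero. Therefore
\begin{align*}
\lim_{N\to\infty}\sum_kw_k\log\frac{m_k}{m_{k+1}}&=-x_*\log x_*-(1-x_*)\log\left(1+x_*-\frac{2\epsilon}{1+\epsilon}\right)\\
&\geq\kappa+\frac{1-x_*}{1+x_*}\,\frac{2\epsilon}{1+\epsilon}.
\end{align*}
Choose $\epsilon=1/(3L)<0.145$. Since $(1-x_*)/(1+x_*)>0.59$, the last term is at least $\epsilon$. Hence
\[
\Gamma^*(d)\geq\sqrt{1-\epsilon^2}\left[2L+\kappa+\epsilon+\log(1-3d^{-2})\right].
\]
For $d\geq10$ we have $\log(1-3d^{-2})\geq-0.072/L$ and $\sqrt{1-\epsilon^2}\geq1-0.51\epsilon^2$, and the bracket is at most $2.15L$. It follows that
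\[
\Gamma^*(d)-2L-\kappa\geq\frac{1/3-0.072-0.122}L>\frac1{10L}.\qedhere
\]
\end{proof}

\subsection{Systems of Equal Dimension}\label{sec:equal}
The constant $\kappa$ comes from the overlap of $\rho^+$ and $\rho^-$ on Alice's side. When $\dim A=d$, a rate close to $2L$ forces them to be almost orthogonal.

\begin{proof}[Proof of Theorem \ref{thm:equal}]
For the lower bound, let $H$ be the swap, and start from maximally entangled states $\Phi$ on $aA$ and on $Bb$. Then $\rho_{aA}(t)=\cos^2t\;\Phi+\sin^2t\;\mathds 1/d^2$. At $t=\pi/4$ the rate is $(1-d^{-2})\log(1+d^2)\geq2L-2L/d^2$.

For the upper bound, we use subsection \ref{sec:upper} with $aA$ in the role of $A$. We may assume $\Gamma\geq2L$. Since $\delta\leq2$, equation \eqref{master} shows that $\eta$ and $\delta^2$ are $O(1/L)$.

Write $X(t)=\rho_{aA}(t)$ and $R=d\,\rho_a\otimes\mathds 1_A$. The operator $R$ is the sum of the $d^2$ conjugates of $X(t)$ by the Weyl unitaries on $A$, so $X(t)\leq R$. Both $R$ and $\Tr X(t)\log R$ are constant in time. Hence $\Gamma=-\frac d{dt}D(X(t)\|R)$ at $t=0$.

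For fixed $u$, the function $\Tr(uR-X(t))_+$ is Lipschitz in $t$. Almost everywhere its derivative is $-\Tr Q\dot X$, where $Q$ projects onto the positive part of $uR-X(t)$. We have $\Tr QX\leq u\Tr R=ud^2$, and therefore
\[
|\Tr Q\dot X|\leq\min\left\{\tfrac12\|\dot X\|_1,\ 2\sqrt{\Tr QX}\right\}\leq\min\left\{\tfrac12\|\dot X\|_1,\ 2d\sqrt u\right\}.
\]
Apply this to the difference quotients of \eqref{frenkel}, and split the integral at $u=d^{-2}$. The result is $\Gamma\leq L\|\dot X(0)\|_1+4$.

Consequently, there is a Hermitian unitary $G$ on $aA$ with $2\,\mathrm{Re}\langle\phi,G\psi\rangle=\|\dot X(0)\|_1\geq2-4/L$. Then $\|\phi-G\psi\|^2\leq4/L$ and $\|\chi-G\psi\|^2\leq2\delta^2+8/L$. It follows that
\[
\|\rho_{aA}^+-\rho_{aA}^-\|_1\geq\mathrm{Re}\langle\chi,G\psi\rangle\geq1-\eta-\delta^2-4/L.
\]
Thus $m=O(1/L)$ in Lemma \ref{lem:asym}, whose third estimate gives $\Delta_{aA}\leq O(\log L/L)$. Using this in place of \eqref{DeltaA}, we find
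\[
\Gamma\leq2L+O(\log L/L)+5\delta-L\delta^2\leq2L+O(\log L/L).\qedhere
\]
\end{proof}

\subsection{Absence of an Optimal State}
We show that one extra dimension on Alice's side always allows a strictly larger rate.

\begin{proof}[Proof of Theorem \ref{thm:noopt}]
The functional $F$ in \eqref{F} is homogeneous, so $F(X)\leq\Gamma^*(d)\Tr X$ for all $X\geq0$. Suppose that a state $\rho$ on $AB$ gives equality. Restrict $A$ to the support of $\rho_A$. Let $\psi$ be a purification with $\dim b=r$, the rank of $\rho$. Then $\dim A\leq dr$. Put $K=\log\rho_A\otimes\mathds 1_B$, and enlarge $A$ by a new orthogonal unit vector $e$.

Suppose first that $\dim A<dr$. Choose a unit vector $\zeta$ in the kernel of $\rho_{Bb}$, and let $\rho_\epsilon$ be obtained from $\psi+\epsilon\,e\otimes\zeta$ by tracing out $b$. Alice's marginal is $\rho_A\oplus\epsilon^2$. The first block row of the commutator in $F(\rho_\epsilon)$ is
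\[
\left(\,[\rho,K],\quad\epsilon(\log\epsilon^2-K)Y\,\right),\qquad Y=\Tr_b\ket\psi\bra\zeta.
\]
Here $Y\neq0$ because $\rho_b$ has full rank. Any block row $(C_1,C_2)$ has trace norm at least $(\|C_1\|_1^2+\|C_2\|_1^2)^{1/2}$. To see this, pair it with a column whose entries are contractions multiplied by $\cos\alpha$ and $\sin\alpha$. For small $\epsilon$ we thus obtain
\[
(1+\epsilon^2)^2\,\Gamma^*(d)^2\geq\Gamma^*(d)^2+\epsilon^2\left(|\log\epsilon^2|-\|K\|\right)^2\|Y\|_1^2.
\]
This is false as $\epsilon\to0$.

Suppose next that $\dim A=dr$. The commutator $[\rho,K]$ is supported on $\mathcal R=\ran\rho+\ran K\rho$, which has dimension at most $2r<d^2r=\dim(AB)$. Choose unit vectors $u\in A\otimes B$ orthogonal to $\mathcal R$ and $v\in e\otimes B$. Put
\[
\rho_\epsilon=\rho+\epsilon\ket{u+v}\bra{u+v}.
\]
By analytic perturbation theory, Alice's marginal has a simple eigenvalue $\epsilon+O(\epsilon^2)$. Its eigenprojector is $E+\epsilon E'+O(\epsilon^2)$, where $E=\ket e\bra e$ and $E'$ only connects $e$ with $A$. The other eigenvalues stay away from zero. The logarithm of this marginal is therefore $\log\rho_A+(E+\epsilon E')\log\epsilon+O(\epsilon)$. The commutator in $F(\rho_\epsilon)$ becomes
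\[
[\rho,K]+\epsilon\log\epsilon\,\left(\ket u\bra v-\ket v\bra u+[\rho,E'\otimes\mathds 1]\right)+O(\epsilon).
\]
Keep only the diagonal blocks on $\mathcal R$ and on the span of $u,v$. This does not increase the trace norm. It removes the term containing $E'$, which only connects $\ran\rho$ with $e\otimes B$. Hence
\[
(1+2\epsilon)\Gamma^*(d)\geq F(\rho_\epsilon)\geq\Gamma^*(d)+2\epsilon\log(1/\epsilon)-O(\epsilon),
\]
which is again false for small $\epsilon$.
\end{proof}

\section{From Total to Incremental Entangling}\label{sec:total}
\subsection{Proof of Theorem \ref{thm:total}}
Bernstein's inequality bounds the derivative of a function with bounded frequencies by its oscillation. The reduced state has bounded frequencies, while its entropy in general does not. We show that the discrepancy costs only a constant.

\begin{proof}
By rescaling and reversing time, it suffices to bound $\Gamma$ from above when $\|H\|=1$. The frequencies of $\rho(t):=\rho_{aA}(t)$ then lie in $[-2,2]$. Put $t_k=(2k+1)\pi/4$. Evaluating \eqref{triangle} at $y=\omega/2-1$ and at $y=\omega/2$ gives, for $|\omega|\leq2$,
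\begin{equation}\label{riesz}
i\omega=2\sum_k(-1)^kc_ke^{i\omega t_k},\qquad1-\frac{|\omega|}2=\sum_kc_ke^{i\omega t_k}.
\end{equation}
Let $X$ and $Y$ be the sums of $c_k\rho(t_k)$ over even and odd $k$, respectively. Each has trace $1/2$. Put $\sigma=X+Y$.

The first identity in \eqref{riesz} says that $\dot\rho(0)=2(X-Y)$. By small total mixing and Lemma \ref{lem:asym},
\begin{align}
-\Tr\dot\rho(0)\log\sigma&=S(2X)-S(2Y)+2D(X\|\sigma)-2D(Y\|\sigma)\notag\\
&\leq\Delta S+0.89+\kappa.\label{part1}
\end{align}
Here we used that the distribution $8/(\pi^2j^2)$, $j=1,3,5,\ldots$, has Shannon entropy $0.887\ldots$.

Next we compare $\sigma$ with $\rho=\rho(0)$. By the second identity in \eqref{riesz}, $2\sigma-\rho$ is the partial trace of an entrywise product in the eigenbasis of $H$. One factor is $\ket\psi\bra\psi$, and the other is the kernel
\[
1-|E-E'|=\frac12\int_{-1}^1\sgn(E-y)\sgn(E'-y)\,dy,\qquad E,E'\in[-1,1].
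\]
Both are positive semidefinite, so $\rho\leq2\sigma$.

Let $Z'=\log\rho_{Bb}-\log\sigma-\frac12\log2$. The Schmidt decomposition gives
\[
\langle\psi,e^{Z'}\psi\rangle=\frac{\Tr\rho^2\sigma^{-1}}{\sqrt2}\leq\sqrt2,\qquad\langle\psi,e^{-Z'}\psi\rangle\leq\sqrt2\,\Tr\sigma=\sqrt2.
\]
Since $y\mapsto\cosh\sqrt y$ is convex and increasing, $\|Z'\psi\|\leq\arccosh\sqrt2$; compare the variance bound in \cite{Tan}. With $\phi=-iH\psi$, we conclude that
\begin{equation}\label{part2}
\Tr\dot\rho(0)(\log\sigma-\log\rho)=-2\,\mathrm{Re}\langle\phi,Z'\psi\rangle\leq2\arccosh\sqrt2<1.77.
\end{equation}
Adding \eqref{part1} and \eqref{part2} gives $\Gamma\leq\Delta S+2.84$.
\end{proof}

\subsection{Quantum Spin Systems}
Consider a finite lattice of $d$-level systems with a bipartition $\mathcal B_1,\mathcal B_2$. For a set of sites $\mathcal V$, put $n(\mathcal V)=\min\{|\mathcal V\cap\mathcal B_1|,|\mathcal V\cap\mathcal B_2|\}$. For a Hermitian operator $k$, let $E(k)$ be the supremum of the change of entanglement under $e^{-ikt}$, over all $t$ and all pure states of the lattice.

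\begin{corollary}
Let a pure state evolve under $K(s)=\sum_{\mathcal V}k_{\mathcal V}(s)$, where $k_{\mathcal V}(s)$ is continuous in $s$ and supported on $\mathcal V$. Then
\[
|S_{\mathcal B_1}(1)-S_{\mathcal B_1}(0)|\leq\int_0^1\sum_{\mathcal V:\,n(\mathcal V)\geq1}\|k_{\mathcal V}(s)\|\min\left\{\Gamma^*(d^{n(\mathcal V)}),\,E(k_{\mathcal V}(s))+3\right\}ds.
\]
\end{corollary}
\begin{proof}
The rate \eqref{entrate} is linear in the Hamiltonian and vanishes for terms supported on one side. Bound each remaining term by the definition of $\Gamma^*$ or by Theorem \ref{thm:total}, and integrate.
\end{proof}

When $K(s)$ is the generator of quasi-adiabatic continuation, the first alternative recovers the stability of the area law \cite{MAVV} with a smaller constant. The second shows that a term of bounded entangling capacity $E(k)$ contributes at most a constant times its norm, whatever its support and the local dimension.

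\section{Conclusion}
We found the exact form of small incremental mixing: for every $p$, no ensemble mixes faster than a suitable pair of pure qubit states. For small incremental entangling, we showed that the maximal rate is $2\log d+\kappa$ up to a positive term of order $1/\log d$, and that it is $2\log d+o(1)$ for interacting systems of equal size. We also bounded the rate by the total change of entanglement.

The main remaining question is the exact value of $\Gamma^*(d)$ at fixed $d$. The case $d=2$ is of particular interest, since it determines the best multiplicative constant in SIE. By Theorem \ref{thm:noopt}, no single finite dimensional example can give this value. That theorem optimises over the interaction and the dimension of $A$ as well as over the state. It does not decide whether finite ancillas suffice for a fixed Hamiltonian, a question raised in \cite{Bennett}. It would also be interesting to find the best additive constant in Theorem \ref{thm:total}, which our results place between $0.63$ and $2.84$.

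\end{document}
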